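\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\epr}{\hfill$\Box$\medskip}

\begin{document}
\title{A Separator Theorem for Pfaffian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfaffian bipartite graphs are known to be assembled from planar graphs and one exceptional graph. No such description is known for Pfaffian graphs in general, and they may contain arbitrarily large complete subgraphs. We prove that they nevertheless satisfy an analogue of the planar separator theorem. A Pfaffian graph on $n$ vertices has a balanced cut that meets every $1$-factor in at most $n^{1/2+o(1)}$ edges, and its matching-width obeys the same bound. The exponent $1/2$ is best possible. The result holds whenever a fixed bipartite graph is forbidden as an $S$-minor, and in every such class the $1$-factors can be counted in time $2^{n^{1/2+o(1)}}$.
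\end{abstract}

\section{Introduction}

All graphs in this paper are finite and loopless. We write $VG$ and $EG$ for the vertex and edge sets of a graph $G$, and $VX$ for the set of ends of the edges in a set $X$. Paths and circuits are regarded as sets of edges. If $W\subseteq VG$, then the {\it cut} $\partial W$ consists of the edges with exactly one end in $W$. A {\it $1$-factor} is a set of edges covering each vertex exactly once, and a connected graph is {\it $1$-extendible} if each of its edges lies in a $1$-factor. A subgraph $H$ of $G$ is {\it conformal} if $G-VH$ has a $1$-factor. An {\it even subdivision} of a graph is formed by replacing edges with paths of odd length.

A circuit is {\it alternating} if it is included in the symmetric difference $f+g$ of two $1$-factors. A graph is {\it Pfaffian} if it can be oriented so that every alternating circuit has an odd number of edges directed in each sense. Kasteleyn \cite{Ka} showed that the $1$-factors of such a graph are counted by a Pfaffian, and that all planar graphs are Pfaffian.

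The central problem is to say which other graphs are Pfaffian. For bipartite graphs the forbidden subgraphs were found by Little \cite{Li}.

\begin{thm}
A bipartite graph is Pfaffian if and only if no even subdivision of $K_{3,3}$ is a conformal subgraph of it.
\end{thm}

Little, Rendl and Fischer \cite{LRF} proposed a route to the general case. They showed that contracting a circuit of odd length preserves the Pfaffian property \cite[Lemma 1]{LRF}, so that graphs which contract in this way to an even subdivision of $K_{3,3}$ are also forbidden. Fischer and Little \cite{FL} found two further obstructions, and Norine and Thomas \cite{NT} found infinitely many.

The containment relation behind these results was put in the following form by Carvalho, Lucchesi and Murty \cite{CLM}. A cut $\partial W$ in a $1$-extendible graph is {\it separating} if every edge lies in a $1$-factor that has exactly one edge in $\partial W$. An {\it $S$-minor} of $G$ is a graph obtained from $G$ by repeatedly passing to a $1$-extendible conformal subgraph or contracting a set $W$ for which $\partial W$ is separating. The next theorem is a special case of a result of Kothari, Lee, Lucchesi and Nunes da Silva \cite{KLLS}.

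\begin{thm}
If $K_{3,3}$ is an $S$-minor of $G$, then $G$ has a conformal subgraph that is an even subdivision of a graph obtained from $K_{3,3}$ by replacing some of its vertices, possibly none, with triangles.
\end{thm}

It follows that no Pfaffian graph has $K_{3,3}$ as an $S$-minor.

One would like to know what the absence of these obstructions implies about a graph, and in particular how far a Pfaffian graph must resemble a planar one. In the bipartite case the answer is due to Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{Mc}: the graph is assembled from planar graphs and copies of the Heawood graph. For general graphs there is now a randomised recognition algorithm \cite{PS}, but no structural description is known.

A basic consequence of planarity is the theorem of Lipton and Tarjan \cite{LT}. It states that a planar graph on $n$ vertices can be split into two parts of at most $2n/3$ vertices by deleting $O(\sqrt n)$ vertices. Alon, Seymour and Thomas \cite{AST} extended it to graphs with an excluded minor. It fails for Pfaffian graphs, since even Pfaffian bricks can have complete subgraphs on a constant fraction of their vertices (see \cite{No,Th}).

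It is more natural here to measure a cut by the number of its edges that a single $1$-factor can use. This leads to a parameter introduced by Norine \cite{No} for the study of Pfaffian graphs. A {\it decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and whose other vertices have degree $3$. Each edge of the tree splits the leaves into two sets, and so determines a cut of $G$. The {\it width} of the decomposition is the greatest number of edges that a $1$-factor has in one of these cuts. The {\it matching-width} of $G$ is the least width of a decomposition.

Bipartite graphs that exclude a fixed planar bipartite $1$-extendible graph as a matching minor have bounded matching-width \cite{HRW,GKW}. Those results do not apply when the excluded graph is non-planar or the host graph is non-bipartite. We know of no earlier sublinear bound for Pfaffian graphs in general.

Our proof uses the idea of \cite{AST} that one can find either a short connection or a small separator. Two difficulties arise with alternating paths. First, two such paths cannot in general be joined to give another, so that breadth-first layers need not separate the graph. Lemma 3 supplies a substitute. Secondly, a path that arrives at an alternating path cannot choose the direction in which it continues. We therefore begin with one long alternating path, constructed in the manner of a path meeting a bramble \cite{RW,KK}. We then cut it down through a sequence of scales until its pieces can be entered in the middle and left at either end. The pieces and the connections between them form a dense directed graph, to which we apply the following theorem of K\"uhn, Osthus and Young \cite{KOY}.

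\begin{thm}
A directed graph with $N$ vertices, no loops or parallel arcs, and minimum outdegree at least $d$ contains a subdivision of the complete directed graph of order $\lfloor d^2/(8N^{3/2})\rfloor$.
\end{thm}

Here the complete directed graph has arcs in both directions between any two vertices.

Let $G$ be a graph with $n$ vertices and a $1$-factor, and suppose that $K_{h,h}$ is not an $S$-minor of $G$. We shall prove that the matching-width of $G$ is
$$O\big(h^6\sqrt n\;2^{21\sqrt{\log_2 n}}\big),$$
and that a decomposition of this width can be found in polynomial time. The case $h=3$ shows that every Pfaffian graph has matching-width at most $n^{1/2+o(1)}$. Any graph whose width exceeds the bound contains one of the subgraphs of Theorem 2.

\section{Preliminary Lemmas}

Throughout this section $G$ is a graph with $n\ge 8$ vertices and a fixed $1$-factor $f$.

A {\it strand} is a path whose edges are alternately in $f$ and not in $f$, and whose first and last edges are in $f$. A single edge of $f$ is a strand. Two strands have a common vertex if and only if they have a common edge of $f$. A strand {\it avoids} a set $Z\subseteq f$ if it contains no edge of $Z$.

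\begin{lem}
Let $P$ be a strand starting at a vertex $w$, and let $Q$ be a strand that meets $P$. Let $e$ be the first edge of $P\cap f$ that lies in $Q$. Then there is a strand that follows $P$ from $w$ up to and including $e$, and then follows $Q$ to one of its ends.
\end{lem}

{\bf Proof.} The vertices of $P$ that precede the ends of $e$ are not in $VQ$. If $P$ traverses $e$ from $u$ to $v$, we may therefore continue from $v$ along $Q$ in the direction away from $u$. \epr

Let $X\subseteq f$ and let $g$ be a $1$-factor. A {\it $g$-run} of $X$ is a strand $Q\subseteq f\cup g$ such that $Q\cap f\subseteq X$ and, at each end of $Q$, the edge of $g$ leads to a vertex outside $VX$. Distinct $g$-runs of $X$ are disjoint. By following the circuits of $f+g$ we see that each edge of $g\cap\partial VX$ is incident with exactly one of them. Thus their number is $|g\cap\partial VX|/2$.

Let $p(X)$ be the maximum of this number over all $g$, and note that $p(f-X)=p(X)$. More generally, for $Z\subseteq f$ let $p(X\mid Z)$ be the maximum, over all $g$, of the number of $g$-runs of $X\cup Z$ that avoid $Z$. Thus $p(X)=p(X\mid\emptyset)$.

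\begin{lem}
Let $X$, $Y$ and $Z$ be subsets of $f$.
\begin{enumerate}
\item[(a)] If $Z\subseteq Y$, then $p(X\mid Y)\le p(X\mid Z)\le |X|$.
\item[(b)] $p(X\cup Y\mid Z)\le p(Y\mid Z)+p(X\mid Y\cup Z)$.
\item[(c)] $p(X-Y)\le 2p(Y)+p(X\mid Y)$.
\end{enumerate}
\end{lem}

{\bf Proof.} Fix a $1$-factor $g$, and refer to $g$-runs simply as runs.

(a) A run of $X\cup Y$ that avoids $Y$ is also a run of $X\cup Z$ that avoids $Z$. Runs of the latter kind are disjoint, and each contains an edge of $X$.

(b) Let $Q$ be a run of $X\cup Y\cup Z$ that avoids $Z$. At most $p(X\mid Y\cup Z)$ such runs avoid $Y$ as well. If $Q$ does not avoid $Y$, take a maximal substrand of $Q$ whose edges of $f$ all lie in $Y$. This is a run of $Y\cup Z$ that avoids $Z$, and different choices of $Q$ give different runs.

(c) Let $Q$ be a run of $X-Y$. If the edge of $g$ at one of its ends leads into $VY$, then that edge belongs to $g\cap\partial VY$. There are at most $2p(Y)$ such edges, and each is incident with at most one run of $X-Y$. Otherwise $Q$ is a run of $X\cup Y$ that avoids $Y$. \epr

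The next lemma replaces the usual choice of a small breadth-first layer. Note that a single radius serves for all $1$-factors.

\begin{lem}
Let $F$ and $Z$ be disjoint subsets of $f$, and let $w\in VF$. Define the cost of a strand to be the number of its edges in $f-F$. For each integer $t\ge0$, let $X_t$ be the set of edges of $f$ lying on strands that start at $w$, avoid $Z$ and have cost at most $t$. Then there exists $t<\sqrt n$ such that
$$p(X_t\mid Z)\le\sqrt n\,\ln n.$$
\end{lem}

{\bf Proof.} For an edge $e$ that lies in some $X_t$, let $\tau(e)$ be the least such $t$. Fix $t$ and a $1$-factor $g$. Let $Q$ be a $g$-run of $X_t\cup Z$ that avoids $Z$, and let $e\in Q\cap f$.

There is a strand $P$ of cost $\tau(e)$ that starts at $w$, avoids $Z$ and contains $e$. Lemma 1 gives a strand $P'$ from $w$ to an end of $Q$. It avoids $Z$, its cost is at most $\tau(e)+|Q\cap f|-1$, and $P'\cap f\subseteq X_t$. The edge of $g$ at the last vertex of $P'$ leads to an end of an edge $e'\in f-(X_t\cup Z)$. As $e'\notin P'$, appending these two edges to $P'$ yields a strand that avoids $Z$. Its cost must exceed $t$, since $e'\notin X_t$. Hence
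$$|Q\cap f|\ge t+1-\tau(e).$$

Now give each edge of $Q\cap f$ the weight $1/|Q\cap f|$, and sum over all the runs $Q$ under consideration. We obtain
$$p(X_t\mid Z)\le\sum_{e\in X_t}\frac{1}{t+1-\tau(e)},$$
because the right side does not depend on $g$. Put $m=\lceil\sqrt n\,\rceil$. Then
$$\sum_{t=0}^{m-1}p(X_t\mid Z)\le\frac n2\Big(1+\frac12+\cdots+\frac1m\Big)\le n\ln n,$$
and the lemma follows. \epr

A {\it weighting} $\mu$ assigns to each edge of $f$ a non-negative weight less than $1/3$, so that the total weight is $1$. A set $X\subseteq f$ is {\it light} if $\mu(X)<1/3$, and {\it balanced} if $1/3\le\mu(X)\le2/3$. For the rest of this section we fix a weighting and a positive integer $k$, and assume that
\begin{equation}
\mbox{no balanced set $X$ satisfies $p(X)\le k$.}
\end{equation}
In particular, if $X$ and $Y$ are light and $p(X\cup Y)\le k$, then $X\cup Y$ is light.

For $S\subseteq f$, let $r(S)$ be the minimum of $k$ and the numbers $p(Y)$, where $Y$ ranges over the light sets that include $S$. The function $r$ is non-decreasing, and $r(\emptyset)=0$.

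\begin{lem}
Let $S$ and $X$ be subsets of $f$.
\begin{enumerate}
\item[(a)] If $X$ is light, then $r(S\cup X)\le r(S)+p(X\mid S)$.
\item[(b)] If $X$ is not light, then $r(S\cup(f-X))\le 2r(S)+p(X\mid S)$.
\item[(c)] $r(S)\le|S|$.
\end{enumerate}
\end{lem}

{\bf Proof.} In (a) and (b) we may assume that the right side is less than $k$. Then there is a light set $Y\supseteq S$ with $p(Y)=r(S)$. By Lemma 2,
$$p(X\cup Y)\le p(Y)+p(X\mid Y)\le r(S)+p(X\mid S)<k.$$
If $X$ is light, then so is $X\cup Y$, and (a) follows.

If $X$ is not light, then (1) gives $\mu(X\cup Y)>2/3$. The set $Y'=f-(X-Y)$ is therefore the union of the light sets $Y$ and $f-(X\cup Y)$. By Lemma 2,
$$p(Y')=p(X-Y)\le 2r(S)+p(X\mid S)<k.$$
Thus $Y'$ is light. It includes $S\cup(f-X)$, and so (b) holds.

Part (c) follows from (a) by adding the edges of $S$ one at a time. \epr

\begin{lem}
There is a strand $P$ such that $r(P\cap f)=k$.
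\end{lem}

{\bf Proof.} In this proof each strand has a specified first vertex. An {\it extension} of a strand $P$ is a strand that has $P$ as an initial segment. We also admit an empty strand, of which every strand is an extension. Let $R(P)$ be the set of edges of $f-P$ that lie on extensions of $P$. For the empty strand this set is $f$, which is not light.

Starting from the empty strand, extend $P$ by one edge of $f$ at a time for as long as it is possible to keep $R(P)$ from being light. Let $P_1,\ldots,P_l$ be the extensions of the final strand $P$ that have exactly one more edge of $f$, and let $e_i$ be that edge of $P_i$. Put $R_i=R(P_i)\cup\{e_i\}$. Then each $R(P_i)$ is light, but
$$R(P)=R_1\cup\cdots\cup R_l$$
is not.

We show that $p(R_i\mid P\cap f)=0$. Suppose that $Q$ is a $g$-run of $R_i\cup(P\cap f)$ that avoids $P\cap f$. Some extension of $P_i$ meets $Q$. Since $Q$ does not meet $P$, Lemma 1 gives an extension of $P_i$ that finishes at an end of $Q$. The edge of $g$ at that end allows it to be prolonged through an edge of $f$ that lies in neither $R_i$ nor $P$. This contradicts the definition of $R_i$.

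Suppose now that $r(P\cap f)<k$. Choose a light set $Y_0\supseteq P\cap f$ with $p(Y_0)<k$, and define $Y_i=Y_{i-1}\cup R_i$ for $1\le i\le l$. By Lemma 2 we have $p(Y_i)\le p(Y_{i-1})<k$. If $Y_{i-1}$ is light, then so is $Y_{i-1}\cup\{e_i\}$, since $p(Y_{i-1}\cup\{e_i\})\le k$. Then $Y_i$, being the union of this set and $R(P_i)$, is also light. By induction $Y_l$ is light, which is impossible because it includes $R(P)$. Hence $r(P\cap f)=k$, and in particular $P$ is not empty. \epr

\section{The Main Results}

We first describe the configurations from which the $S$-minor will be built.

Consider a family of pairwise disjoint strands, called {\it pieces}. Suppose that each piece is divided into disjoint consecutive substrands, called {\it blocks}, so that successive blocks are joined by an edge not in $f$. Let $S$ be the set of edges of $f$ that lie in the pieces. A piece with at least three blocks is {\it long}. The first and last blocks of a long piece are its {\it tips}, and the substrand between them is its {\it middle}. The {\it inner end} of a tip is the end that is joined in the piece to the middle.

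Let $T$ be a tip, and let $Q$ be a long piece other than the one containing $T$. A {\it link} from $T$ to $Q$ is a strand that starts at the inner end of $T$ and consists of the following three parts, in order:
\begin{enumerate}
\item[(a)] a strand that avoids $S-T$ and has fewer than $\sqrt n$ edges in $f-T$;
\item[(b)] one edge not in $f$, called the {\it entering edge};
\item[(c)] a substrand of the middle of $Q$ that finishes at an end of that middle.
\end{enumerate}
The link {\it points to} the tip of $Q$ that is joined in $Q$ to this end.

\begin{thm}
Let $G$ be a graph with $n\ge8$ vertices and a $1$-factor $f$, and let $h\ge3$. Suppose that $K_{h,h}$ is not an $S$-minor of $G$, and put $s=\lceil\sqrt{\log_2 n}\,\rceil$. Then for every weighting there is a balanced set $X\subseteq f$ such that every $1$-factor of $G$ has at most $2^{47}h^6\,2^{20s}\sqrt n$ edges in $\partial VX$.
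\end{thm}

{\bf Proof.} Define
$$K=2^s,\qquad q_j=3^j(128hK^2)^2,\qquad q=q_s,$$
$$\theta=3q^2\sqrt n,\qquad k=\lfloor10K^2q^3\sqrt n\rfloor.$$
Since $q\le2^{14}h^2K^6$, we have $2k\le2^{47}h^6K^{20}\sqrt n$. It therefore suffices to find a balanced set $X$ with $p(X)\le k$. Suppose there is none. Then (1) holds, and Lemmas 4 and 5 apply.

For $0\le j\le s$, say that a subset of $f$ has {\it level} $j$ if it is the set of edges of $f$ in a family of at most $q_j$ disjoint strands, each having at most $K^{s-j}$ edges of $f$. We shall pass from each level to the next, losing little more than a factor of $2$ in the value of $r$.

Fix $j<s$. Consider a family of at most $q_j$ pieces, each divided into at most $K$ blocks, where each block has at most $K^{s-j-1}$ edges of $f$. Let $S$ be the set of edges of $f$ in these pieces. Choose a maximal family $\cal L$ of links subject to two conditions: there is at most one link from any tip to any piece, and no edge of $f-S$ lies in two links. Let $U$ be the set of edges of $f-S$ that lie in members of $\cal L$. There are at most $2q$ tips and at most $q$ pieces, and so
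\begin{equation}
|U|\le2q^2\sqrt n.
\end{equation}
Put $d=q_j/K$. This is an integer divisible by $4$.

\medskip {\bf Claim 1:} If there is a long piece, then some tip has links in $\cal L$ to fewer than $d$ pieces.

Suppose not. For each long piece $Q$ choose one of its two tips, $T_Q$, uniformly and independently at random. Form a directed graph on the long pieces, with an arc from $Q$ to $Q'$ whenever $\cal L$ contains a link from $T_Q$ that points to $T_{Q'}$.

Once $T_Q$ is chosen, its links give arcs independently, each with probability $1/2$. By Hoeffding's inequality, the outdegree of $Q$ is less than $d/4$ with probability at most $e^{-d/8}$. As $d\ge\sqrt{q_j}$ and $q_j\ge2^{14}$, we have $q_je^{-d/8}<1$. We may therefore fix the tips so that every outdegree is at least $d/4$. Since
$$\frac{(d/4)^2}{8q_j^{3/2}}=\frac{\sqrt{q_j}}{128K^2}\ge h,$$
Theorem 3 shows that the directed graph contains a subdivision $D$ of the complete directed graph of order $h$.

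For each vertex $Q$ of $D$, let $w_Q$ be the inner end of $T_Q$, and let $y_Q$ be the end of the middle of $Q$ that is joined to $w_Q$ in $Q$. Let $H$ be the subgraph of $G$ formed by the edges $y_Qw_Q$ and the links that correspond to the arcs of $D$. The link for the arc from $Q$ to $Q'$ runs from $w_Q$ to $y_{Q'}$. Each of its edges of $f$ lies in $T_Q$, or lies in the middle of $Q'$, or belongs to no other link. Thus every directed circuit of $D$ gives a circuit of $H$ whose edges are alternately in $f$ and not in $f$. Since $D$ is strongly connected, $H$ is a connected union of such circuits. Hence $H$ is $1$-extendible and conformal.

Let $A_Q$ be the set of vertices, other than $w_Q$, in parts (a) of the links of $H$ that leave $Q$. Let $B_Q$ be the set of vertices, other than $y_Q$, in parts (c) of the links of $H$ that enter $Q$. All these sets are pairwise disjoint. In $H$, the cut $\partial A_Q$ consists of the edge of $f$ at $w_Q$ and the entering edges of the links that leave $Q$. Similarly $\partial B_Q$ consists of the edge of $f$ at $y_Q$ and the entering edges of the links that enter $Q$.

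Let $f_H=f\cap EH$. The $1$-factor $f_H$ meets each of these cuts exactly once. So does $f_H+C$, whenever $C$ is a circuit arising from a directed circuit of $D$. These $1$-factors cover $EH$. The cuts are therefore separating, and they remain so as the sets $A_Q$ and $B_Q$ are contracted one at a time.

Let $a_Q$ and $b_Q$ be the resulting vertices. The contracted graph consists of a path $b_Qy_Qw_Qa_Q$ for each vertex $Q$ of $D$, and an edge $a_Qb_{Q'}$ for each arc from $Q$ to $Q'$. It is an even subdivision of $K_{h,h}$, whose branch vertices are $a_Q$ and $b_Q$ for the $h$ branch vertices $Q$ of $D$. In a bipartite $1$-extendible graph, the cut around a vertex of degree $2$ and its two neighbours is separating. Contracting such sets along the subdivided edges, we find that $K_{h,h}$ is an $S$-minor of $G$. This contradiction proves the claim. \medskip

Suppose that there is a long piece, and let $T$ be a tip given by Claim 1. Obtain $S'$ from $S$ by deleting the edges in the middle of every long piece, except for the piece containing $T$ and the pieces to which $T$ has a link in $\cal L$. At most $d$ middles are retained. Thus $S'$ is the set of edges of $f$ in at most $2q_j+dK=q_{j+1}$ blocks, and so it has level $j+1$.

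\medskip {\bf Claim 2:} There is a set $X\subseteq f$ such that
$$T\cap f\subseteq X,\qquad X\cap(S-S')=\emptyset,\qquad p(X\mid S'-T)\le\theta.$$

Apply Lemma 3 with $F=T\cap f$ and $Z=(S'-T)\cup U$, taking $w$ to be the inner end of $T$. Let $X_t$ be the set obtained, and put $X=X_t\cup U$. Since $T$ is a strand of cost $0$, we have $T\cap f\subseteq X$.

Suppose that $X_t$ meets $S-S'$. Then some strand of cost less than $\sqrt n$ starts at $w$, avoids $Z$ and contains an edge of $S-S'$. The first such edge lies in the middle of a long piece $Q$. This piece does not contain $T$, and $\cal L$ has no link from $T$ to it. Applying Lemma 1 to the strand and the middle of $Q$, we obtain a link from $T$ to $Q$ that avoids $U$. This contradicts the maximality of $\cal L$. As $U$ is disjoint from $S$, it follows that $X\cap(S-S')=\emptyset$.

Finally $\ln n\le s^2\le q^2$. Hence Lemma 2 and (2) give
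$$p(X\mid S'-T)\le|U|+p(X_t\mid Z)\le2q^2\sqrt n+\sqrt n\,\ln n\le\theta,$$
as claimed.

\medskip {\bf Claim 3:} For every set $S_j$ of level $j$ there is a set $S_{j+1}$ of level $j+1$ such that
$$r(S_j)\le2r(S_{j+1})+(qK+1)\theta.$$

Take the strands that define $S_j$ as pieces. Divide each into at most $K$ blocks, each having at most $K^{s-j-1}$ edges of $f$. Put $S=S_j$, and repeat the following step.

If there is no long piece, then there are at most $2q_j$ blocks. We stop, with $S_{j+1}=S$. Otherwise choose $\cal L$, $T$, $S'$ and $X$ as above.

If $X$ is not light, then since $S\subseteq S'\cup(f-X)$, Lemmas 4(b) and 2(a) give
$$r(S)\le2r(S')+p(X\mid S')\le2r(S')+\theta.$$
We stop, with $S_{j+1}=S'$.

If $X$ is light, then since $S\subseteq(S-T)\cup X$, Lemmas 4(a) and 2(a) give
$$r(S)\le r(S-T)+p(X\mid S-T)\le r(S-T)+\theta.$$
In this case we delete the block $T$ from the end of its piece, replace $S$ with $S-T$, and repeat the step for the new family of pieces.

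At most $qK$ blocks can be deleted, and the claim follows. \medskip

Let $P$ be the strand given by Lemma 5, and let $S_0=P\cap f$. Then $S_0$ has level $0$, because $K^s\ge n$. Claim 3 now provides sets $S_1,\ldots,S_s$. A set of level $s$ has at most $q$ elements, and so $r(S_s)\le q$ by Lemma 4(c). Therefore
$$k=r(S_0)\le2^s\big(q+(qK+1)\theta\big)\le3K^2q\theta=9K^2q^3\sqrt n<k.$$
This contradiction completes the proof. \epr

\begin{thm}
Let $G$ be a graph with $n$ vertices and a $1$-factor, and let $h\ge3$. If $K_{h,h}$ is not an $S$-minor of $G$, then $G$ has a decomposition of width
$$O\big(h^6\sqrt n\;2^{21\sqrt{\log_2n}}\big),$$
where the implied constant is absolute. Such a decomposition can be found in polynomial time. For fixed $h$, the $1$-factors of $G$ can be counted in time $2^{n^{1/2+o(1)}}$.
\end{thm}

{\bf Proof.} Fix a $1$-factor $f$, and let $b$ be the bound in Theorem 4. Given a set $W\subseteq f$ with $|W|\ge4$, apply that theorem to the weighting that is uniform on $W$. We obtain a set $X$ that splits $W$ into $W\cap X$ and $W-X$, each of size at most $2|W|/3$. Starting from $W=f$, continue until every part has at most three edges.

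Each part $W$ that arises is the intersection of at most $\log_{3/2}n$ sets of the form $X$ or $f-X$. Hence $\partial VW$ is included in the union of the corresponding cuts $\partial VX$, and it meets every $1$-factor in at most $b\log_{3/2}n$ edges. Each final part covers at most six vertices, which we split arbitrarily into single vertices. Suppressing the root of the resulting binary tree gives a decomposition of the stated width.

We next check that the set $X$ in Theorem 4 can be found in polynomial time. The least cost of a strand from $w$ to $v$ that avoids $Z$ is obtained by finding a $1$-factor $g$ of $G-VZ-\{w,v\}$ that omits as few edges of $f-F$ as possible. Indeed, the symmetric difference of $g$ and $f-Z$ includes such a strand, and every such strand arises in this way. Weighted matching \cite{Ed} therefore computes the sets $X_t$ and $R(P)$, and also maximal families of links.

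The constructions of $P$ and of $S_0,\ldots,S_s$ require nothing further. In particular, they never evaluate $r$. Now read the inequalities for $r$ from last to first, and carry out the constructions in the proofs of Lemmas 4 and 5, using at each stage the light set $Y$ just obtained. Every appeal to (1) then concerns one of polynomially many explicitly constructed sets $X$ with $p(X)\le k$. The final contradiction shows that one of these sets is balanced.

Finally, let $\omega$ be the bound on the width, and root the decomposition. Let $W$ be the set of leaves below a vertex of the tree, and let $F\subseteq\partial W$ be a matching with at most $\omega$ edges. Record the number of matchings that cover $W$, use only edges with an end in $W$, meet $\partial W$ in $F$, and have at most $\omega$ edges in each lower cut of the tree. Each of these $n^{O(\omega)}$ numbers is a sum of $n^{O(\omega)}$ products of numbers recorded at the two children. Every $1$-factor obeys the restrictions on the cuts, so the number recorded at the root is the number of $1$-factors. \epr

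Every simple bipartite $1$-extendible graph is a spanning subgraph of some $K_{h,h}$. Thus Theorem 5 applies to every class that is closed under $S$-minors and omits at least one such graph. For Pfaffian graphs it takes the following form.

\begin{thm}
Let $G$ be a Pfaffian graph with $n\ge8$ vertices and a $1$-factor.
\begin{enumerate}
\item[(a)] There is a set $W\subseteq VG$, with $n/3\le|W|\le2n/3$, such that every $1$-factor has at most $n^{1/2+o(1)}$ edges in $\partial W$.
\item[(b)] The matching-width of $G$ is at most $n^{1/2+o(1)}$.
\item[(c)] If $G$ is cubic and bridgeless, then its tree-width is at most $n^{1/2+o(1)}$.
\end{enumerate}
\end{thm}

{\bf Proof.} By Theorem 2 and \cite[Lemma 1]{LRF}, $K_{3,3}$ is not an $S$-minor of $G$. Part (a) is therefore Theorem 4 for the uniform weighting, and (b) follows from Theorem 5.

For (c), take a decomposition of width $\omega$. By Edmonds' description of the matching polytope \cite{Ed}, the vector with all entries $1/3$ is a convex combination of $1$-factors. Hence each cut of the decomposition has at most $3\omega$ edges. Route each edge of $G$ along the path of the tree between its ends. At most $9\omega/2$ edges pass through any internal vertex of the tree. Assign their ends to that vertex as its bag, and give each leaf the bag consisting of itself. This is a tree-decomposition with bags of size at most $9\omega$. \epr

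The exponent $1/2$ cannot be lowered in any part of Theorem 6. Take a square portion of the hexagonal lattice and suppress its vertices of degree $2$, so as to obtain a bridgeless cubic planar graph. This graph is Pfaffian, its tree-width is of order $\sqrt n$, and every cut with at least $n/3$ vertices on each side has $\Omega(\sqrt n)$ edges. As in the last proof, some $1$-factor contains at least a third of the edges of any given cut.

These results give a necessary condition for a graph to be Pfaffian, and they do not settle the characterisation by forbidden subgraphs sought in \cite{LRF}. It also remains to decide whether the bound $n^{1/2+o(1)}$ can be replaced by $O(\sqrt n)$.

\end{document}
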